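\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\mF}{\mathbf{m}_{\mathcal{F}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Free-discontinuity problems with $p(\cdot)$-growth: a short proof]{A short proof of integral representation and $\Gamma$-convergence for free-discontinuity problems with $p(\cdot)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

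\begin{abstract}
We give a short proof of the theorem of Scilla, Solombrino and Stroffolini on the integral representation of lower semicontinuous local functionals on $GSBV^{p(\cdot)}$, with the same cell formulas. It rests on a fundamental estimate in which the difference of two functions enters only through the measure of one superlevel set. No Sobolev--Poincar\'e inequality in $SBV$ and no compactness argument for blow-ups is needed. The bulk formula is obtained for merely measurable exponents. The same estimate gives the $\Gamma$-convergence theorem, without any monotonicity assumption on the surface densities.
\end{abstract}

\maketitle

\section{Introduction}

Variational models for fracture and image segmentation lead to energies
\begin{equation}\label{eq:energy}
\int_A f(x,u,\nabla u)\dd x+\int_{J_u\cap A}g(x,u^+,u^-,\nu_u)\dd\hd,
\end{equation}
where $u$ may jump across the set $J_u$. To pass to the limit in such models one has to know that an abstract lower semicontinuous local functional can be written in the form \eqref{eq:energy}. In $SBV$ this was proved by {\sc Braides and Chiad\`o Piat} \cite{BCP} under continuity assumptions, and by {\sc Bouchitt\'e, Fonseca, Leoni and Mascarenhas} \cite{BFLM} without them. The latter paper uses the \emph{global method for relaxation} of \cite{BFM}, which computes $f$ and $g$ from Dirichlet problems on small sets. For $\Gamma$-limits in $GSBV^p$ we refer to \cite{CDMSZ}.

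Bulk energies that grow like $|\nabla u|^{p(x)}$, with $p$ log-H\"older continuous, were treated by {\sc Coscia and Mucci} \cite{CM} in Sobolev spaces and by {\sc Scilla, Solombrino and Stroffolini} \cite{SSS} in $GSBV^{p(\cdot)}$. The central result of \cite{SSS} is an integral representation theorem \cite[Theorem~3.1]{SSS}, from which a $\Gamma$-convergence theorem \cite[Theorem~4.1]{SSS} is deduced. As in \cite{BFLM}, most of the work goes into two blow-up lemmas. They modify $u$ so that it is close in $L^{p(\cdot)}$, at the right rate, to an affine function or to a pure jump. This takes the Sobolev--Poincar\'e inequality for truncated $SBV$ functions of {\sc De Giorgi, Carriero and Leaci} \cite{DCL}, a compactness theorem for varying exponents, and a reflection across the jump set. Later work keeps this scheme. {\sc Almi, Reggiani and Solombrino} \cite{ARS} cover generalized Orlicz growth by proving a new Poincar\'e inequality through rearrangements, and {\sc Donati and Friedrich} \cite{DF} adapt the inequality of \cite{DCL} to cohesive energies.

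\medskip
\noindent\emph{Description of the results.} We prove both theorems of \cite{SSS} (Theorems~\ref{thm:main} and~\ref{thm:gamma} below) without any of these tools, and without the theory of variable exponent spaces. There are three points.

First, to join two functions we truncate their \emph{difference} at a prescribed height $t$, interpolate, and pay with a crack for what was cut off (Lemma~\ref{lem:fund}). The error depends only on $t$ and on the measure of $\{|u-v|>t\}$. Hence no $L^{p(\cdot)}$ estimate of $u-v$ is ever required. A single symmetric comparison (Lemma~\ref{lem:comp}) then replaces the four inequalities between Dirichlet problems proved in \cite{SSS}.

Second, at bulk points we do not blow up $u$. Lower semicontinuity shows that the bulk densities of two functions agree almost everywhere on the set where the functions agree. So $u$ may be replaced by a Lipschitz function, for which the cell formula is immediate. This works for every measurable exponent, whereas the bulk argument of \cite{SSS} assumes Riemann integrability.

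Third, at jump points it is enough to know that $u$ is within $o(\eps^{1-1/p(x_0)})$ of its traces on most of $B_\eps(x_0)$. This follows from the ordinary $L^1$ Poincar\'e inequality on a cone. It is only at jump points that log-H\"older continuity is used.

Several ideas are borrowed. Lemma~\ref{lem:global} is the basic lemma of \cite{BFM,BFLM}, and we prove it by their covering argument, recast as a proof by contradiction. Deriving locality on Borel sets from truncation and lower semicontinuity, and combining it with a Lusin approximation, goes back to {\sc Buttazzo and Dal Maso} \cite{BDM} in Sobolev spaces; see also \cite{Alb}. Cutting along a well-chosen sphere, and the dyadic iteration in Section~\ref{sec:surf}, are modeled on \cite{DCL} and \cite[Lemmas~2 and~3]{BFLM}. Section~\ref{sec:gamma} follows the localization method of \cite{DM}. Our contribution is the form of the fundamental estimate, and the observation that with it these ideas make the blow-up lemmas unnecessary. We do not revisit the separation of scales in \cite[Section~5]{SSS}, nor the unbounded surface densities in the appendix of that paper.

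\medskip
\noindent\emph{Outline of the paper.} Section~\ref{sec:prel} lists the standard facts that we use. Section~\ref{sec:main} contains the statement and the proof of the representation theorem. Section~\ref{sec:gamma} deals with $\Gamma$-convergence.

\section{Basic notation and preliminaries}\label{sec:prel}

Let $d,m\ge1$ and let $\Omega\subset\R^d$ be open and bounded. Its open and Borel subsets form the families $\A(\Omega)$ and $\B(\Omega)$. We write $|E|$ or $\mathcal L^d(E)$ for the Lebesgue measure, to which ``a.e.''\ refers by default, and $\gamma_k$ for the volume of the unit ball of $\R^k$, with $\gamma_0=1$. Balls $B_\eps(x)$ are open. For $t>0$, $T_t$ is the nearest-point projection of $\R^m$ onto $\{|z|\le t\}$. It is $1$-Lipschitz and $|T_tz|=\min\{|z|,t\}$.

\subsection{The space $GSBV^{p(\cdot)}$}
The exponent $p\colon\Omega\to\R$ is a Borel function, on which we consider two conditions:
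\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $1<p^-\le p(x)\le p^+<+\infty$ for all $x\in\Omega$;
\item\label{P2} $|p(x)-p(y)|\le C_p/\big|\log|x-y|\big|$ for all $x,y\in\Omega$ with $0<|x-y|\le\frac12$.
\end{enumerate}
Condition \ref{P1} is assumed throughout. We set
\[
\G(u,B):=\int_B\big(1+|\nabla u|^{p(x)}\big)\dd x+\hd(J_u\cap B)
\]
and abbreviate
\[
X:=GSBV^{p(\cdot)}(\Omega;\R^m)=\{u\in GSBV(\Omega;\R^m):\ \G(u,\Omega)<+\infty\}.
\]
Thus $X\subset GSBV^{p^-}(\Omega;\R^m)$. We recall the usual calculus in this space; see \cite[Chapters~3 and~4]{AFP} and \cite[Section~2]{DFT}. The set $X$ is a vector space containing the Lipschitz maps, and it is stable under multiplication by characteristic functions of sets of finite perimeter. If $u,v\in X$, $\varphi$ is Lipschitz and $\Phi$ is bounded and Lipschitz, then $u+\varphi\,\Phi(v)\in X$, and its jump set lies in $J_u\cup J_v$ up to an $\hd$-null set. The approximate gradient obeys the sum and product rules, $|\nabla\Phi(v)|\le{\rm Lip}(\Phi)|\nabla v|$ a.e., and $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$. If $\Phi\colon\R^m\to[0,h]$ is $1$-Lipschitz, then $\zeta:=\Phi(u)\in SBV(\Omega)$ and
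\begin{equation}\label{eq:chain}
|D\zeta|(A)\le\int_A|\nabla u|\dd x+h\,\hd(J_u\cap A)\qquad\text{for all }A\in\A(\Omega).
\end{equation}

\subsection{Classical tools}
Besides the coarea formula and the differentiation of measures, we use the following facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} Every $u\in X$ is approximately differentiable a.e. Hence there are Lipschitz maps $v_i\colon\R^d\to\R^m$, $i\in\mathbb N$, such that the sets $\{u=v_i\}$ cover almost all of $\Omega$ \cite[3.1.8]{Fed}.

\item\label{T2} If $\zeta\in BV(\Omega)$, then $\int_{B_\eps(x)}|\zeta|\dd y=o(\eps^{d+1})$ for a.e.\ $x\in\{\zeta=0\}$. This is the Calder\'on--Zygmund differentiability theorem \cite[Theorem~3.83]{AFP}, since $\nabla\zeta=0$ a.e.\ on $\{\zeta=0\}$.

\item\label{T3} Let $u\in X$. At $\hd$-a.e.\ $x_0\in J_u$, the vectors $u^\pm(x_0)\in\R^m$ are the approximate limits of $u$ from the half-spaces $\{\pm(x-x_0)\cdot\nu_u(x_0)>0\}$, and
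\begin{equation}\label{eq:jumppoint}
\frac{\hd(J_u\cap B_\eps(x_0))}{\gamma_{d-1}\eps^{d-1}}\to1,\qquad
\int_{B_\eps(x_0)}|\nabla u|^{p(x)}\dd x=o(\eps^{d-1}).
\end{equation}
Moreover, for every $\sigma\in(0,1)$ the convex cones
\[
K^\pm_\eps:=\{x\in B_\eps(x_0):\ \pm(x-x_0)\cdot\nu_u(x_0)>\sigma|x-x_0|\}
\]
satisfy $\hd(J_u\cap K_\eps^\pm)=o(\eps^{d-1})$. The statements on $J_u$ hold because it is rectifiable with approximate tangent plane $\nu_u^\perp$ \cite[Theorem~2.83]{AFP}; for $d=1$ it is a finite set. The statement on $\nabla u$ holds for any integrable function \cite[Section~2.4.3]{EG}.

\item\label{T4} (Poincar\'e inequalities in $BV$, \cite[Section~3.4]{AFP}.) If $\zeta\in BV$ has compact support in a ball $B$ of radius at most $\delta$, then $\int_B|\zeta|\dd x\le2\delta|D\zeta|(B)$. If $K$ is open, bounded and convex, $K_\eps=x_0+\eps K$ and $\zeta\in BV(K_\eps)$, then $\min_{c\in\R}\int_{K_\eps}|\zeta-c|\dd x\le C_K\,\eps|D\zeta|(K_\eps)$.

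\item\label{T5} (Vitali--Besicovitch, \cite[Section~1.5.2]{EG}.) Let $\mu$ be a finite Borel measure and let $E$ be any set. If a family of closed balls contains arbitrarily small balls centered at each point of $E$, then a countable disjoint subfamily covers $\mu$-almost all of $E$.
\end{enumerate}

\section{The integral representation result}\label{sec:main}

Let $\F\colon X\times\B(\Omega)\to[0,+\infty)$ satisfy:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} for each $u\in X$, $\F(u,\cdot)$ is a Borel measure;
\item\label{H2} for each $A\in\A(\Omega)$, $\F(\cdot,A)$ is lower semicontinuous under convergence in measure on $\Omega$;
\item\label{H3} $\F(u,A)=\F(v,A)$ whenever $A\in\A(\Omega)$ and $u=v$ a.e.\ in $A$;
\item\label{H4} for some constants $0<\alpha\le\beta$ and all $u\in X$, $B\in\B(\Omega)$,
\[
\alpha\big(\G(u,B)-|B|\big)\le\F(u,B)\le\beta\,\G(u,B).
\]
\end{enumerate}
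By \ref{H1} and \ref{H3}, $\F(u,B)=\F(v,B)$ if $u=v$ a.e.\ in a neighborhood of the Borel set $B$. For balls $B\subset\subset\Omega$ we set
\[
\mF(u,B):=\inf\{\F(v,B):\ v\in X,\ v=u\text{ in a neighborhood of }\partial B\},
\]
and for $k\in\{d-1,d\}$ and $x\in\Omega$ we define
\[
\Theta_k(u,x):=\limsup_{\eps\to0}\frac{\mF(u,B_\eps(x))}{\gamma_k\eps^k}.
\]
The model functions are $\ell_{x_0,u_0,\xi}(x):=u_0+\xi(x-x_0)$ and the pure jump $u_{x_0,a,b,\nu}$, equal to $a$ where $(x-x_0)\cdot\nu>0$ and to $b$ elsewhere.

\begin{theorem}[Integral representation]\label{thm:main}
Assume {\rm\ref{P1}--\ref{P2}} and {\rm\ref{H1}--\ref{H4}}. Define
\begin{equation}\label{eq:cell}
f(x_0,u_0,\xi):=\Theta_d(\ell_{x_0,u_0,\xi},x_0),\qquad
g(x_0,a,b,\nu):=\Theta_{d-1}(u_{x_0,a,b,\nu},x_0)
\end{equation}
for $x_0\in\Omega$, $u_0,a,b\in\R^m$, $\xi\in\R^{m\times d}$ and $\nu\in\mathbb S^{d-1}$. Then, for all $u\in X$ and $B\in\B(\Omega)$,
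\[
\F(u,B)=\int_Bf(x,u,\nabla u)\dd x+\int_{J_u\cap B}g(x,u^+,u^-,\nu_u)\dd\hd.
\]
\end{theorem}

Conditions \ref{H1}--\ref{H4} are in force for the rest of this section.

\subsection{Fundamental estimate}

\begin{lemma}\label{lem:fund}
Let $u,v\in X$, $S\in\B(\Omega)$ and $t>0$, and let $\psi\colon\R^d\to\R$ be $L$-Lipschitz. There is $w\in X$ such that $w=v$ in $\{\psi<1\}$, $w=u$ in $\{\psi>3\}$, $|w-u|\le|v-u|$, and
\begin{equation}\label{eq:fund}
\G(w,S)\le C\Big(\G(u,S)+\G(v,S)+\int_S(Lt)^{p(x)}\dd x+L\,\big|S\cap\{|u-v|>t\}\big|\Big),
\end{equation}
where $C$ depends only on $p^+$.
\end{lemma}

\begin{proof}
Let $\varphi:=\min\{1,(3-\psi)^+\}$ and $\hat w:=u+\varphi\,T_t(v-u)\in X$. Then
\begin{equation}\label{eq:grad}
|\nabla\hat w|\le2|\nabla u|+|\nabla v|+Lt\qquad\text{a.e.}
\end{equation}
Fix Borel representatives of $u$ and $v$, and a Borel set $N$ with $|N|=0$ outside which both are approximately continuous. Put $Z:=S\cap(N\cup\{|u-v|>t\})$. The coarea formula gives $\int_1^2\hd(Z\cap\{\psi=s\})\dd s\le L|Z|$. So we can choose $s\in(1,2)$ such that $\{\psi<s\}$ has finite perimeter in $\Omega$ and
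\begin{equation}\label{eq:cut}
\hd(Z\cap\{\psi=s\})\le L|Z|.
\end{equation}
Let $w:=v$ in $\{\psi<s\}$ and $w:=\hat w$ elsewhere. Then $w\in X$, and the three pointwise properties are clear.

Outside $\{\psi=s\}$, the set $J_w$ lies in $J_u\cup J_v$ up to an $\hd$-null set. If $x\in S\setminus Z$ and $\psi(x)=s$, then $v$ and $\hat w$ are approximately continuous at $x$ and $\hat w(x)=v(x)$, so $x\notin J_w$. Thus the new jumps in $S$ are bounded by \eqref{eq:cut}. Since $\nabla w$ equals $\nabla v$ or $\nabla\hat w$ a.e., \eqref{eq:fund} follows from \eqref{eq:grad}.
\end{proof}

\subsection{The global method}

The theorem is the combination of the next three lemmas.

\begin{lemma}\label{lem:global}
For all $u\in X$ and $B\in\B(\Omega)$,
\[
\F(u,B)=\int_B\Theta_d(u,x)\dd x+\int_{J_u\cap B}\Theta_{d-1}(u,x)\dd\hd(x).
\]
\end{lemma}

\begin{lemma}\label{lem:bulk}
If $u\in X$, then $\Theta_d(u,x)=f(x,u(x),\nabla u(x))$ for a.e.\ $x\in\Omega$.
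\end{lemma}

\begin{lemma}\label{lem:surf}
Assume {\rm\ref{P2}}. If $u\in X$, then $\Theta_{d-1}(u,x)=g(x,u^+(x),u^-(x),\nu_u(x))$ for $\hd$-a.e.\ $x\in J_u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert the identities of Lemmas~\ref{lem:bulk} and~\ref{lem:surf} into Lemma~\ref{lem:global}.
\end{proof}

We prove Lemma~\ref{lem:global} now, and the other two in Sections~\ref{sec:bulk} and~\ref{sec:surf}.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Let $\mu:=\mathcal L^d\lfloor\Omega+\hd\lfloor J_u$. By \ref{H4}, $\F(u,\cdot)\ll\mu$, and the density is $\mu$-a.e.\ the limit of $\F(u,B_\eps(x))/\mu(B_\eps(x))$. Moreover $\mu(B_\eps(x))/(\gamma_k\eps^k)\to1$, with $k=d$ for a.e.\ $x\in\Omega$ and with $k=d-1$ for $\hd$-a.e.\ $x\in J_u$. The same then holds for closed balls. Since $\mF\le\F$, it suffices to show that for each $\eta>0$ the set $E$ of those points that are centers of arbitrarily small balls $B$ with
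\begin{equation}\label{eq:bad}
\mF(u,B)<\F(u,B)-\eta\,\mu(\overline B)
\end{equation}
is $\mu$-negligible.

Suppose that $E$ has outer measure $2e>0$, and let $\delta>0$. By \ref{T5} there are finitely many balls $B_i\subset\subset\Omega$ satisfying \eqref{eq:bad}, with radii less than $\delta$, disjoint closures and $\sum_i\mu(\overline{B_i})\ge e$. In each $B_i$, replace $u$ by a competitor for $\mF(u,B_i)$ with energy less than the right-hand side of \eqref{eq:bad}. The resulting function $u_\delta\in X$ satisfies
\begin{equation}\label{eq:drop}
\F(u_\delta,\Omega)\le\F(u,\Omega)-\eta e.
\end{equation}
The function $\zeta_\delta:=\min\{|u_\delta-u|,1\}$ has compact support in $\bigcup_iB_i$. By \ref{T4} in each $B_i$, \eqref{eq:chain}, \ref{H4} and \eqref{eq:drop},
\[
\int_\Omega\zeta_\delta\dd x\le2\delta\big(\G(u_\delta,\Omega)+\G(u,\Omega)\big)\le4\delta\big(|\Omega|+\alpha^{-1}\F(u,\Omega)\big).
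\]
Hence $u_\delta\to u$ in measure as $\delta\to0$, and \eqref{eq:drop} contradicts \ref{H2}.
\end{proof}

Both remaining lemmas rely on the following comparison. We call $u\in X$ \emph{$k$-regular at $x_0$} if $\eps^{-k}\G(u,B_\eps(x_0))$ has a finite limit as $\eps\to0$. As $\G(u,\cdot)$ is a finite measure, every $u\in X$ is $d$-regular at a.e.\ point.

\begin{lemma}[Comparison]\label{lem:comp}
Let $k\in\{d-1,d\}$ and let $u,v\in X$ be $k$-regular at $x_0$. Let $\lambda_\eps>0$ and $c>0$ be such that $\lambda_\eps^{p(x)}\le c\,\eps^{k-d}$ on $B_\eps(x_0)$ for small $\eps$, and assume that
\begin{equation}\label{eq:close}
\big|B_\eps(x_0)\cap\{|u-v|>\theta\eps\lambda_\eps\}\big|=o(\eps^{k+1})\qquad\text{for every }\theta\in(0,1).
\end{equation}
Then $\Theta_k(u,x_0)=\Theta_k(v,x_0)$.
\end{lemma}

\begin{proof}
All balls are centered at $x_0$. Fix $\theta\in(0,1)$ and let $r:=(1-\theta)\eps$. Apply Lemma~\ref{lem:fund} with
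\[
S_\eps:=B_\eps\setminus B_r,\qquad\psi(x):=\frac{4(|x-x_0|-r)}{\theta\eps},\qquad L:=\frac4{\theta\eps},\qquad t:=\theta\eps\lambda_\eps.
\]
We obtain $w_\eps$, equal to $v$ near $\overline{B_r}$ and to $u$ near $\partial B_\eps$. Any competitor for $\mF(v,B_r)$, continued by $w_\eps$ outside $B_r$, is a competitor for $\mF(u,B_\eps)$. Therefore
\[
\mF(u,B_\eps)\le\mF(v,B_r)+\beta\,\G(w_\eps,S_\eps).
\]
Divide the terms on the right of \eqref{eq:fund} by $\eps^k$ and let $\eps\to0$. By $k$-regularity, the first two tend to fixed multiples of $1-(1-\theta)^k$. The third is at most $4^{p^+}c\,\eps^{-d}|S_\eps|\le4^{p^+}c\,d\gamma_d\theta$. The last tends to zero by \eqref{eq:close}. Thus
\[
\Theta_k(u,x_0)\le(1-\theta)^k\,\Theta_k(v,x_0)+C'\theta,
\]
with $C'$ independent of $\theta$. Let $\theta\to0$, and then exchange $u$ and $v$.
\end{proof}

\subsection{The bulk density}\label{sec:bulk}

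Here we use Lemma~\ref{lem:comp} with $k=d$ and $\lambda_\eps=1$, which requires nothing of $p$.

\begin{lemma}[Locality]\label{lem:local}
If $u,v\in X$, then $\Theta_d(u,\cdot)=\Theta_d(v,\cdot)$ a.e.\ on $\{u=v\}$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$ let $u_t:=u-T_t(u-v)$. Then $|u_t-u|\le t$, and $u_t=v$ on $\{|u-v|\le t\}$. Also $\G(u_t,\cdot)\le C\rho$, where $\rho:=\G(u,\cdot)+\G(v,\cdot)$ and $C=C(p^+)$. By \ref{T2}, for a.e.\ $x\in\{u=v\}$,
\[
|B_\eps(x)\cap\{u_t\ne v\}|\le\frac1t\int_{B_\eps(x)}\min\{|u-v|,1\}\dd y=o(\eps^{d+1}).
\]
So Lemma~\ref{lem:comp} gives $\Theta_d(u_t,\cdot)=\Theta_d(v,\cdot)$ a.e.\ on $\{u=v\}$, for each $t$.

Let $B\subset\{u=v\}\setminus(J_u\cup J_v)$ be a Borel set. Since $\hd(J_{u_t}\cap B)=0$, Lemma~\ref{lem:global} yields $\F(u_t,B)=\F(v,B)$. For every $A\in\A(\Omega)$ containing $B$, \ref{H2} and \ref{H4} now give
\[
\F(u,B)\le\F(u,A)\le\liminf_{t\to0}\F(u_t,A)\le\F(v,B)+C\beta\,\rho(A\setminus B).
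\]
By outer regularity of $\rho$ we get $\F(u,B)\le\F(v,B)$, and equality holds by symmetry. As $B$ is arbitrary, Lemma~\ref{lem:global} gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
By \ref{T1} it is enough to consider a.e.\ $x_0\in\{u=v\}$, where $v$ is a fixed Lipschitz map. We may assume that $\Theta_d(u,x_0)=\Theta_d(v,x_0)$, by Lemma~\ref{lem:local}. We may also assume that $v$ is $d$-regular and differentiable at $x_0$, that $\nabla v(x_0)=\nabla u(x_0)$, and that $x_0$ is a Lebesgue point of $p$. The last condition makes $\ell:=\ell_{x_0,u(x_0),\nabla u(x_0)}$ $d$-regular at $x_0$. By differentiability, $B_\eps(x_0)\cap\{|v-\ell|>\theta\eps\}$ is empty for small $\eps$. Hence Lemma~\ref{lem:comp} gives $\Theta_d(v,x_0)=\Theta_d(\ell,x_0)=f(x_0,u(x_0),\nabla u(x_0))$.
\end{proof}

\subsection{The surface density}\label{sec:surf}

\begin{proof}[Proof of Lemma~\ref{lem:surf}]
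Fix $x_0\in J_u$ as in \ref{T3}, and center all balls there. Set
\[
\bar u:=u_{x_0,u^+(x_0),u^-(x_0),\nu_u(x_0)},\qquad\lambda_\eps:=\eps^{-1/p(x_0)},\qquad\kappa:=1-\frac1{p(x_0)}>0.
\]
Both $u$ and $\bar u$ are $(d-1)$-regular at $x_0$, the former by \eqref{eq:jumppoint}. By \ref{P2} we have $|p(x)-p(x_0)|\,|\log\eps|\le C_p$ on $B_\eps$ for small $\eps$. Therefore, with $c:=e^{C_p}$,
\begin{equation}\label{eq:freeze}
c^{-1}\le\eps\,\lambda_\eps^{p(x)}\le c\qquad\text{on }B_\eps.
\end{equation}
In view of Lemma~\ref{lem:comp}, it remains to prove that
\begin{equation}\label{eq:rate}
\big|B_\eps\cap\{|u-\bar u|>\theta\eps^\kappa\}\big|=o(\eps^d)\qquad\text{for every }\theta>0.
\end{equation}

We first estimate the gradient. For $y\ge0$ and $\delta\in(0,1)$ one has $y\le\delta+\delta^{1-p^+}y^{p(x)}$. Taking $y=|\nabla u|/\lambda_\eps$ and using \eqref{eq:freeze} and \eqref{eq:jumppoint}, we find
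\[
\frac1{\lambda_\eps}\int_{B_\eps}|\nabla u|\dd x\le\delta|B_\eps|+c\,\delta^{1-p^+}\eps\int_{B_\eps}|\nabla u|^{p(x)}\dd x=\delta|B_\eps|+o(\eps^d).
\]
Since $\delta$ is arbitrary,
\begin{equation}\label{eq:L1}
\eps^{1-d}\int_{B_\eps}|\nabla u|\dd x=o(\eps^\kappa).
\end{equation}

Now fix $\sigma\in(0,1)$, and let $K_\eps:=K_\eps^+$ be the cone of \ref{T3}. Put $z:=|u-u^+(x_0)|$ and
\[
\tau(\eps):=\min\big\{t\ge0:\ |K_\eps\cap\{z>t\}|\le\sigma|K_\eps|\big\}.
\]
By the definition of $u^+(x_0)$, $\tau(\eps)\to0$ as $\eps\to0$. Suppose that $h:=\tau(\eps)-\tau(\eps/2)$ is positive, and consider
\[
\zeta:=\min\big\{(z-\tau(\eps/2))^+,\,h\big\}.
\]
This function vanishes on a subset of $K_{\eps/2}$ of measure at least $(1-\sigma)2^{-d}|K_\eps|$. It equals $h$ on $K_\eps\cap\{z\ge\tau(\eps)\}$, which has measure at least $\sigma|K_\eps|$ by the minimality of $\tau(\eps)$. So its distance in $L^1(K_\eps)$ from any constant is at least $\sigma(1-\sigma)2^{-d}h|K_\eps|$. By \ref{T4} and \eqref{eq:chain},
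\[
h\le C_\sigma\,\eps^{1-d}\Big(\int_{B_\eps}|\nabla u|\dd x+h\,\hd(J_u\cap K_\eps)\Big),
\]
where $C_\sigma$ depends only on $\sigma$ and $d$. For small $\eps$ the last term is absorbed on the left, by \ref{T3}. Then \eqref{eq:L1} shows that, whatever the sign of $h$,
\[
\tau(\eps)\le\tau(\eps/2)+o(\eps^\kappa).
\]
We sum over the radii $2^{-i}\eps$, $i\ge0$. As $\kappa>0$ and $\tau(2^{-i}\eps)\to0$, we obtain $\tau(\eps)=o(\eps^\kappa)$.

Consequently, for small $\eps$, the set in \eqref{eq:rate} occupies at most a fraction $\sigma$ of $K_\eps^+$. The same argument applies to $K^-_\eps$. The ratio $|B_\eps\setminus(K_\eps^+\cup K_\eps^-)|/|B_\eps|$ does not depend on $\eps$ and tends to zero with $\sigma$. This proves \eqref{eq:rate}.
\end{proof}

\begin{remark}
Assumption \ref{P2} was used only to obtain \eqref{eq:freeze}. In particular, under \ref{P1} alone, Lemmas~\ref{lem:global} and~\ref{lem:bulk} give $\F(u,B\setminus J_u)=\int_Bf(x,u,\nabla u)\dd x$ with $f$ as in \eqref{eq:cell}.
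\end{remark}

\section{$\Gamma$-convergence}\label{sec:gamma}

Let $f_j$ and $g_j$ be Borel functions such that, for all values of their arguments,
\begin{equation}\label{eq:growth}
\alpha|\xi|^{p(x)}\le f_j(x,\xi)\le\beta(1+|\xi|^{p(x)}),\qquad\alpha\le g_j(x,\zeta,\nu)=g_j(x,-\zeta,-\nu)\le\beta.
\end{equation}
Writing $[u]:=u^+-u^-$, we define for $u\in X$
\[
\F_j(u,A):=\int_Af_j(x,\nabla u)\dd x+\int_{J_u\cap A}g_j(x,[u],\nu_u)\dd\hd.
\]
In \cite{SSS} the $g_j$ are also required to be almost increasing in $|\zeta|$, so that functions can be truncated at a small cost. Lemma~\ref{lem:fund} makes this unnecessary.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume {\rm\ref{P1}--\ref{P2}} and \eqref{eq:growth}. There is a subsequence along which, for every $A\in\A(\Omega)$, $\F_j(\cdot,A)$ $\Gamma$-converges on $X$, with respect to convergence in measure on $A$, to
\[
\F_\infty(u,A)=\int_Af_\infty(x,\nabla u)\dd x+\int_{J_u\cap A}g_\infty(x,[u],\nu_u)\dd\hd.
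\]
The densities are given by \eqref{eq:cell} with $\F=\F_\infty$; they do not depend on $u_0$, and depend on $a,b$ only through $a-b$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the countable family of finite unions of balls that are compactly contained in $\Omega$ and have rational centers and radii. Convergence in measure on an open set is induced by a separable pseudometric on $X$. By the compactness of $\Gamma$-convergence \cite[Theorem~8.5]{DM} and a diagonal argument, we may assume that the lower and upper $\Gamma$-limits $\F'(\cdot,A)$ and $\F''(\cdot,A)$ agree for $A\in\mathcal R$. Directly from the definitions, both are increasing in $A$ and satisfy \ref{H2} and \ref{H3}, $\F'$ is superadditive on disjoint open sets, and $\F'\le\F''\le\beta\G$.

\emph{Step 1.} We claim that for $A',A,B\in\A(\Omega)$ with $A'\subset\subset A$,
\begin{equation}\label{eq:subadd}
\F''(u,A'\cup B)\le\F''(u,A)+\F''(u,B).
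\end{equation}
Let $(v_j)$ and $(u_j)$ be recovery sequences for $\F''(u,A)$ and $\F''(u,B)$. By \eqref{eq:growth} there is $M$ such that $\G(v_j,A)+\G(u_j,B)\le M$ for large $j$. Fix $n\in\mathbb N$, and set $\varrho:={\rm dist}(\cdot,A')$ and $h:={\rm dist}(A',\partial A)/n$. The sets
\[
S_i:=B\cap\{(i-1)h<\varrho<ih\},\qquad i=1,\dots,n,
\]
are disjoint subsets of $A\cap B$. So for each large $j$ some $i$ satisfies $\G(u_j,S_i)+\G(v_j,S_i)\le M/n$. Apply Lemma~\ref{lem:fund} to $u_j$, $v_j$ and $S_i$, with $\psi=4(\varrho/h-i+1)$, $L=4/h$ and $t=1/L$. The resulting $w_j$ equals $v_j$ near $\{\varrho\le(i-1)h\}$ and $u_j$ near $\{\varrho\ge ih\}$, and $|w_j-u_j|\le|v_j-u_j|$. Hence $w_j\to u$ in measure on $A'\cup B$. Since $|S_i|\le\G(u_j,S_i)$, \eqref{eq:fund} gives
\[
\F_j(w_j,A'\cup B)\le\F_j(v_j,A)+\F_j(u_j,B)+C\beta\Big(\frac{2M}n+L\,\big|A\cap B\cap\{|u_j-v_j|>t\}\big|\Big).
\]
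Letting $j\to\infty$ and then $n\to\infty$ proves \eqref{eq:subadd}.

\emph{Step 2.} Given $A\in\A(\Omega)$ and a compact set $K\subset A$, choose an open set $A'$ and $R\in\mathcal R$ with $K\subset A'\subset\subset R\subset\subset A$. By \eqref{eq:subadd},
\[
\F''(u,A)\le\F''(u,R)+\F''(u,A\setminus K)\le\F'(u,R)+\beta\,\G(u,A\setminus K).
\]
As $K$ exhausts $A$, we see that $\F'=\F''=:\F_\infty$ on all open sets and that $\F_\infty(u,\cdot)$ is inner regular. Any open set $U\subset\subset A\cup B$ lies in $A'\cup B$ for some $A'\subset\subset A$. So \eqref{eq:subadd} and inner regularity give subadditivity. By the De Giorgi--Letta criterion \cite[Theorem~14.23]{DM}, $\F_\infty(u,\cdot)$ extends to a Borel measure, which is \ref{H1}.

\emph{Step 3.} If $u_j\to u$ in measure on $A$ and $\G(u_j,A)$ is bounded, Ambrosio's theorem \cite[Theorem~2.2]{Amb} gives $\nabla u_j\rightharpoonup\nabla u$ in $L^1(A)$ and $\hd(J_u\cap A)\le\liminf_j\hd(J_{u_j}\cap A)$. By convexity of $\xi\mapsto|\xi|^{p(x)}$, it follows that $\G(u,A)\le\liminf_j\G(u_j,A)$. This yields the lower bound in \ref{H4} on open sets. Both bounds extend to Borel sets by outer regularity.

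Thus Theorem~\ref{thm:main} applies to $\F_\infty$. Finally, $\F_\infty$ inherits from the $\F_j$ the invariance under addition of constants to $u$. By \eqref{eq:cell}, the densities have the stated form.
\end{proof}

\end{document}
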